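# The Joint Distribution of Chaotic Wave-Functions from Random Matrix Theory: Off-Diagonal Elements, Self-Averaging, and Eigenstate Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint distribution of any fixed number of complete bulk eigenstates of Deutsch's model, a fixed Hamiltonian perturbed by a real Gaussian random matrix. Nation and Porras approximated this distribution by orthogonal Gaussian wave-functions with Lorentzian variances. We prove that their ansatz, once normalized and multiplied by one explicit factor, is correct in total variation up to an error $C\sqrt{\omega_0/\Gamma}$. Here $\omega_0$ is the level spacing, $\Gamma$ is the Lorentzian width, and $C$ does not depend on the dimension of the Hilbert space. We deduce the variance of the diagonal and off-diagonal elements of every real observable, with the same relative error, and the Gaussian statistics and self-averaging associated with the Eigenstate Thermalization Hypothesis (ETH). The additional factor matters at leading order: at weak coupling it doubles the off-diagonal variance of the unperturbed Hamiltonian.

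## I. Introduction

How an isolated quantum system comes to look thermal is an old question, and the most widely used answer is the ETH [2–4]. It asserts that, in the energy eigenbasis, an observable has smooth diagonal elements and small, erratic off-diagonal elements. The former fix the equilibrium values and the latter control the fluctuations about them. Deutsch proposed studying this in a Hamiltonian $H=H_0+V$ with $V$ a random matrix [2].

Nation and Porras [1] extended Deutsch's analysis to off-diagonal elements. They observed that independent random wave-functions violate a sum rule, and restored it by imposing orthogonality. Their derivation rests on a variational ansatz for the joint distribution of eigenstates and on an assumption of self-averaging, and it gives no error bound. The ansatz is still in use [5]. Averages of four eigenvector components have also been calculated without it, by non-rigorous methods [6,7], and fixed energy has been proposed as a second constraint on random wave-functions [8].

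Several parts of this picture are now theorems. Benigni proved that finitely many eigenvector components are Gaussian with Lorentzian variance when $\Gamma/\omega_0$ grows like a power of the dimension $N$ [9]. Gaussian fluctuations of matrix elements are known for Wigner matrices [10], and there are convergence rates for a growing number of components [11]. Cipolloni, Erdős, Henheik and Kolupaiev treated $H_0$ and $V$ of comparable norm [12]. They proved Gaussian fluctuations of diagonal elements of high-rank observables and indicated an off-diagonal extension. For arbitrary $H_0$ and coupling, Cipolloni, Erdős and Henheik proved the ETH as an upper bound with a loss $N^\delta$ [13].

The closest work is that of Fyodorov, Shcherbina and Shcherbina [14]. They consider one eigenvector, a complex (GUE) perturbation, independent random unperturbed levels, and $\Gamma/\omega_0$ of the order of a power of $N$. Starting from an exact density, they obtain limit theorems for participation ratios and extreme components. Their density contains an averaged squared determinant, which has a fermionic integral representation. In the real model the corresponding factor is a product of absolute values of determinants, and that representation does not apply.

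In this work we approximate the joint law of all $kN$ components of $k$ eigenstates of the real model, in total variation. To our knowledge no such result was available. The only small parameter is $\omega_0/\Gamma$, which may tend to zero arbitrarily slowly compared with $N$. The main step is to show that the determinant factor is almost independent of the wave-functions.

Section II explains why orthogonality alone is insufficient, and Section III states the main theorem. Sections IV and V derive correlation functions and matrix elements. Section VI compares the results with Ref. [1] and proves self-averaging. Section VII concerns long-time fluctuations, and Section VIII discusses the scope of the results. The main theorem is proved in the Appendices.

## II. Eigenstate Thermalization Hypothesis and the Limitation of the Orthogonal Wave-Function Ansatz

Let $H\psi_\mu=E_\mu\psi_\mu$, and let $c_\mu(\alpha)$ be the components of $\psi_\mu$ in the eigenbasis of $H_0$. For a real symmetric observable $O$, the ETH reads

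$$O_{\mu\nu}=\delta_{\mu\nu}\,O(E_\mu)+\sqrt{1+\delta_{\mu\nu}}\;\sigma(E_\mu,E_\nu)\,R_{\mu\nu},\tag{1}$$

where $O(E)$ and $\sigma$ are smooth and $R_{\mu\nu}$ has zero mean and unit variance.

In Ref. [1] the $c_\mu(\alpha)$ are Gaussians of variance $\Lambda_\mu(\alpha)$, constrained to give orthogonal vectors. Regarding $\Lambda_\mu$ as a diagonal matrix, the leading terms of the result are

$$\langle O_{\mu\nu}^2\rangle\approx \operatorname{Tr}\Lambda_\mu O\Lambda_\nu O-\frac{(\operatorname{Tr}\Lambda_\mu\Lambda_\nu O)^2}{\operatorname{Tr}\Lambda_\mu\Lambda_\nu}.\tag{2}$$

This can be tested against an exact identity. Let $t$ be the variance of an off-diagonal entry of $V$. The density of $H$ depends on the eigenvectors only through $\exp[\operatorname{Tr}(HH_0)/2t]$. Rotating $\psi_\mu$ and $\psi_\nu$ in their plane and integrating by parts gives, at fixed energies,

$$(E_\mu-E_\nu)\,\langle (H_0)_{\mu\nu}O_{\mu\nu}\rangle=t\,\langle O_{\mu\mu}-O_{\nu\nu}\rangle .\tag{3}$$

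Take $O=H_0$ at weak coupling. The diagonal elements of $H_0$ follow the energy, so Eq. (3) calls for $\langle (H_0)_{\mu\nu}^2\rangle\approx t$. With Lorentzian variances, Eq. (2) gives $t/2$. A correlation of leading order is therefore missing. This argument is motivation only and is not used in the proofs.

## III. Model and Distribution of Wave-Functions

Let $H_0$ be any real symmetric $N\times N$ matrix, with eigenvalues $a_1\le\dots\le a_N$. Let $V$ belong to the Gaussian Orthogonal Ensemble (GOE), with $\langle V_{\alpha\beta}^2\rangle=t(1+\delta_{\alpha\beta})$. Ref. [1] has $a_\alpha=\alpha/N$ and $t=g^2/N$. Eigenvectors are given independent random signs.

For an energy $E_j$, let $\zeta_j=x_j+i\Gamma_j$ with $\Gamma_j>0$ solve Pastur's equation [17], and define the Lorentzian profile $\Lambda_j$:

$$E_j=h(\zeta_j),\qquad h(w)=w+t\operatorname{Tr}(w-H_0)^{-1},\qquad \Lambda_j=t\,|H_0-\zeta_j|^{-2}.\tag{4}$$

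The imaginary and real parts of this equation give $\operatorname{Tr}\Lambda_j=1$ and $\operatorname{Tr}\Lambda_jH_0=2x_j-E_j$.

Our small parameter is $\varepsilon=\max_j\sqrt t/\Gamma_j$. In terms of the local level spacing $\omega_0=\pi t/\Gamma$, it satisfies $\varepsilon^2=\omega_0/\pi\Gamma$. Given $K\ge2$, we call $E_1,\dots,E_k$ *regular* if the $\zeta_j$ exist and, for all $i,j$,

$$\kappa_j:=\frac{\Gamma_j^2}{t}\operatorname{Tr}\Lambda_j^2\ge\frac1K,\qquad |\zeta_i-\zeta_j^*|\le\sqrt t\,\varepsilon^{-K}.\tag{5}$$

Always $\kappa_j\le1$. The first condition is a bulk condition: a fixed fraction of $\Lambda_j$ lies within a bounded number of widths of its centre. The second allows separations up to any fixed power of $1/\varepsilon$ times the width. Both are checked for Deutsch's model in Section VI.

Write $A_\psi$ for the compression of a matrix $A$ to $\psi^\perp$. For an orthonormal frame $\Psi=(\psi_1,\dots,\psi_k)$, put $A_0=H_0$ and $A_j=(A_{j-1})_{\psi_j}$. Define

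$$q(A,E;\psi)=\exp\Big[-\frac{|(A-E)\psi|^2}{2t}+\frac{(\psi^TA\psi-E)^2}{4t}\Big],\qquad D(A)=\Big\langle\prod_{j=1}^k|\det(E_j-A-V)|\Big\rangle,\tag{6}$$

where $V$ is a GOE matrix of the size of $A$, with the same $t$.

Decompose $H=E\psi\psi^T+H'$, with $H'$ acting on $\psi^\perp$. By Weyl's integration formula the Jacobian is proportional to $|\det(E-H')|$. Moreover,

$$\operatorname{Tr}(H-A)^2=2|(A-E)\psi|^2-(\psi^TA\psi-E)^2+\operatorname{Tr}(H'-A_\psi)^2 .$$

Iterating, the intensity of $k$ distinct eigenpairs is proportional to $\prod_{i<j}|E_i-E_j|\,D(A_k)\prod_jq(A_{j-1},E_j;\psi_j)$. The exact law of the eigenstates, given that their energies are $E_1,\dots,E_k$, is therefore

$$P(d\Psi)\propto D(A_k)\prod_{j=1}^kq(A_{j-1},E_j;\psi_j)\,d\Psi,\tag{7}$$

where $d\Psi$ is the invariant measure on frames. This is the real, $k$-vector form of the Kac–Rice formula of Refs. [14,15]. Eigenvectors are also removed one at a time in work on non-Hermitian matrices [16].

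Let $Q$ be the law obtained by deleting $D$ from Eq. (7). Expanding the squares and using $\operatorname{Tr}\Lambda_jH_0=2x_j-E_j$ gives

$$Q(d\Psi)\propto\exp\Bigg[-\sum_{j,\alpha}\frac{c_j(\alpha)^2}{2\Lambda_j(\alpha)}+\frac1{4t}\sum_{i,j}\big(\psi_i^TH_0\psi_j-\delta_{ij}\operatorname{Tr}\Lambda_jH_0\big)^2\Bigg]d\Psi.\tag{8}$$

The first term is the ansatz of Ref. [1], here on normalized vectors. The second term supplies the missing correlation.

For calculations it is convenient to draw the vectors in turn. Let $Q_{A,E}$ be the law on the unit sphere with density proportional to $q(A,E;\cdot)$. Let $\tilde Q$ be the law in which $\psi_j$, given its predecessors, is drawn from $Q_{A_{j-1},E_j}$.

**Theorem 1.** *For all $k$, $K$ and $p\ge1$ there are $C$ and $\varepsilon_0>0$ such that the following holds for all $N$, $H_0$ and $t$. If $E_1,\dots,E_k$ are regular and $\varepsilon\le\varepsilon_0$, then*

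$$\Big\|\frac{dP}{dQ}-1\Big\|_{L^p(Q)}+\Big\|\frac{dP}{d\tilde Q}-1\Big\|_{L^p(\tilde Q)}\le C\varepsilon.\tag{9}$$

*In particular, $d_{\rm TV}(P,Q)\le C\varepsilon$.*

Thus Eq. (8) predicts the probability of every event involving the $k$ wave-functions to within $C\varepsilon$. The energies may be arbitrarily close to one another.

## IV. Calculation of Correlation Functions

In all proofs we choose units with $t=1$. Constants $C,c>0$ depend only on $k$, $K$ and the order of the moment considered. We write $F=\mathcal O(\delta)$ if, for every fixed $p$ and small enough $\varepsilon$, the $L^p$ norm of $F$ is at most $C\delta$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

Below, $A$ is any matrix for which the energies are regular, and $M_j=(A-\zeta_j)^{-1}$. Thus $\Lambda_j=|M_j|^2=\operatorname{Im}M_j/\Gamma_j$ and $\|M_j\|\le\varepsilon$. We drop the index when only one energy is involved.

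### A. Properties of the Lorentzian profile

*Stability.* For $\operatorname{Im}w\ge0$, put $J=\operatorname{Tr}|A-w|^{-2}$. Then $\operatorname{Im}h(w)=(1-J)\operatorname{Im}w$, and

$$h(w)-E=\beta\,(w-\zeta),\qquad \operatorname{Re}\beta\ge\tfrac12(1-J+\kappa),\qquad|\beta|\le1+\sqrt J.\tag{10}$$

Indeed, $\beta=1-\sum_\alpha(a_\alpha-w)^{-1}(a_\alpha-\zeta)^{-1}$, so that

$$2\operatorname{Re}\beta=1-J+\sum_\alpha\big|(a_\alpha-w)^{-1}-(a_\alpha-\zeta^*)^{-1}\big|^2 .$$

The two fractions have imaginary parts of opposite sign, so the sum is at least $\Gamma^2\operatorname{Tr}\Lambda^2=\kappa$.

*Compressions.* For $r\le k$, let $\mathcal A_r$ be the set of symmetric matrices of size $N-r$ whose ordered eigenvalues satisfy $a_\alpha\le a'_\alpha\le a_{\alpha+r}$. By interlacing, compression maps $\mathcal A_{r-1}$ into $\mathcal A_r$. Passing from $H_0$ to a member of $\mathcal A_r$ changes $\operatorname{Tr}\phi$ by at most $r\int|\phi'|$, for any $\phi$ vanishing at infinity.

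Hence $h$ changes by at most $2\pi k/\Gamma$ on the disc $|w-\zeta|\le\Gamma/2$. On this disc $|h''|\le16/\Gamma$, and $|h'(\zeta)|\ge\kappa/2$ by Eq. (10). Rouché's theorem gives a new solution $\zeta'=\zeta+\mathcal O(1/\Gamma)$. Distances from $\zeta$ to real points change by a factor $1+\mathcal O(\varepsilon^2)$, and $\kappa$ changes by $\mathcal O(\varepsilon^2)$. The energies are therefore regular, with constant $2K$, for every member of $\mathcal A_r$.

The resolvent of $A_\psi$, extended by zero on $\psi$, is

$$M_j^\perp=M_j-\frac{M_j\psi\psi^TM_j}{\psi^TM_j\psi}.\tag{11}$$

*Two energies.* For given $i,j$, possibly equal, define

$$(X,Y)=\operatorname{Tr}\Lambda_iX\Lambda_jY,\qquad T=(1,1),\qquad \overline X=(1,X)/T,\qquad X_c=X-\overline X.$$

Put also $v=(A_c,A_c)$, $\Omega=|\zeta_i-\zeta_j^*|$ and $m=\operatorname{Tr}\Lambda_iM_j=T(\overline A-\zeta_j^*)$. Then

$$\Lambda_j\ge\frac{\Gamma_i^2\Lambda_i}{4\Omega^2},\qquad T\ge\frac{\kappa_i}{4\Omega^2},\qquad \|\Lambda_i\Lambda_j\|\le C\varepsilon^2T,\qquad \frac{|m|^2}{T}=1-v\ge\frac{\kappa_i}{16}.\tag{12}$$

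The first bound follows from $|a-\zeta_j|\le2|a-\zeta_i|\Omega/\Gamma_i$ for real $a$, and it implies the second. The third holds because every real $a$ is at distance at least $\Omega/2$ from $\zeta_i$ or from $\zeta_j$. For the last, $\operatorname{Tr}\Lambda_i=\operatorname{Tr}\Lambda_j=1$ gives

$$1-v=T|\overline A-\zeta_j|^2=T|\overline A-\zeta_i|^2\ge T\Omega^2/4 .$$

### B. A single wave-function

The following estimates are proved in Appendix A.

**Lemma 1.** *Under $Q_{A,E_i}$, with $\Lambda=\Lambda_i$ and any complex matrix $B$,*

$$\psi^TB\psi=\operatorname{Tr}\Lambda B+\mathcal O(\|\Lambda^{1/2}B\Lambda^{1/2}\|_F).\tag{13}$$

*Moreover, $Z=\Gamma_i^2\,\psi^T\Lambda\psi$ and $\ell_j=|M_j\psi|/|\psi^TM_j\psi|$ satisfy $Z^{-1}=\mathcal O(1)$ and $\ell_j=\mathcal O(1)$.*

Taking $B=uu^T$ shows that $u^T\psi=\mathcal O(|\Lambda^{1/2}u|)$. Also, $b=\psi^TA\psi-\operatorname{Tr}\Lambda A=\mathcal O(1)$, because $\|\Lambda(A-x)\|_F\le1$.

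The density of $Q_{A,E}$ is proportional to $\exp(-\frac12\psi^T\Lambda^{-1}\psi+\frac14b^2)$. Given a vector field $U(\psi)$, put

$$\chi=\frac{\psi^T\Lambda U}{\psi^T\Lambda\psi},\qquad X=\Lambda(U-\chi\psi).$$

The field $X$ is tangent to all spheres about the origin. Integrating by parts and using $|\psi|^2=\operatorname{Tr}\Lambda=1$ gives

$$\langle X\cdot\nabla F\rangle=\langle F\mathcal S\rangle,\qquad \mathcal S=\psi^TU-\operatorname{div}(\Lambda U)+\psi^T\Lambda\nabla\chi-b\,X^TA\psi.\tag{14}$$

We combine this with Stein's bound [19]. The total variation distance between $Y$ and a standard Gaussian is at most $\sup|\langle\phi'(Y)-Y\phi(Y)\rangle|$, the supremum being over $|\phi|,|\phi'|\le2$.

Take $U=u$ constant, with $u^T\Lambda u=1$, and let $Y=u^T\psi$. Lemma 1 gives $u^T\Lambda\psi=\mathcal O(\Gamma^{-2})$ and $\chi=\mathcal O(1)$. Further,

$$\psi^T\Lambda\nabla\chi=\frac{u^T\Lambda^2\psi-2\chi\,\psi^T\Lambda^2\psi}{\psi^T\Lambda\psi}=\mathcal O(\varepsilon^2),\qquad X^TA\psi=(u-\chi\psi)^T\Lambda(A-x)\psi=\mathcal O(\varepsilon),$$

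where we used $\|\Lambda(A-x)\|\le\varepsilon$. Thus $\mathcal S=Y+\mathcal O(\varepsilon)$, while $X\cdot\nabla Y=1-\chi\,u^T\Lambda\psi=1+\mathcal O(\varepsilon^2)$. Taking $F=\phi(Y)$, $Y$ and $Y^3$ in Eq. (14) proves the next lemma.

**Lemma 2.** *Under $Q_{A,E}$, if $u^T\Lambda u=1$, then $Y=u^T\psi$ is within $C\varepsilon$ of a standard Gaussian in total variation. Also $\langle Y^2\rangle=1+\mathcal O(\varepsilon)$ and $\langle Y^4\rangle=3+\mathcal O(\varepsilon)$. In particular, $\|\Lambda^{-1/2}\langle\psi\psi^T\rangle\Lambda^{-1/2}-1\|\le C\varepsilon$.*

## V. Calculation of Matrix Elements

Let $O$ be real symmetric and not a multiple of the identity. Use the bracket of Section IV A with the profiles $\Lambda_1,\Lambda_2$, and let $A=H_0$. Restoring $t$, define

$$\sigma^2=(O_c,O_c)+\frac{(O_c,A_c)^2}{t-(A_c,A_c)},\qquad \tau=\frac{\|\Lambda_1^{1/2}O_c\Lambda_2^{1/2}\|}{\sigma}\le1.\tag{15}$$

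The first term of $\sigma^2$ is exactly the right-hand side of Eq. (2).

**Theorem 2.** *Let $R=O_{12}/\sigma$ for two eigenstates at regular energies $E_1,E_2$. Alternatively, let $R=(O_{11}-\operatorname{Tr}\Lambda_1O)/(\sqrt2\,\sigma)$ for one eigenstate, with $E_2=E_1$ in Eq. (15). In both cases, under $P$ and for small enough $\varepsilon$,*

$$|\langle R^2\rangle-1|\le C\varepsilon,\qquad d_{\rm TV}\big(R,\mathcal N(0,1)\big)\le C(\varepsilon+\tau).\tag{16}$$

The variance formula thus holds for every observable, of any rank. Gaussianity needs $\tau$ to be small, as one expects: for a rank-one projector, $O_{12}$ is a product of two components. If $\|O\|\le1$, then $\tau\le2\varepsilon^2/\sigma$. This is $\mathcal O(\varepsilon)$ whenever $\sigma$ has the ETH size $\varepsilon$.

*Proof.* We will find $R=\mathcal O(1)$ under $\tilde Q$. By Theorem 1 and the Cauchy–Schwarz inequality, it then suffices to prove Eq. (16) under $\tilde Q$.

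*Off-diagonal elements.* Put $\theta=\operatorname{Tr}(\Lambda_1M_2O)/m$, $\tilde O=O-\theta$ and $B=M_2\tilde O\Lambda_1^{1/2}$. Since $M_2=\Lambda_2(A-\zeta_2^*)$, we have $\theta-\overline O=(O_c,A_c)/m$. Equation (12) then gives

$$\|B\|_F^2=(O_c,O_c)+T|\theta-\overline O|^2=\sigma^2,\qquad\|B\|\le C\sigma(\tau+\varepsilon).\tag{17}$$

Condition on $\psi_1$. Then $O_{12}$ is a linear form in $\psi_2$, and Lemma 2 applies to the matrix $A_{\psi_1}$. It shows that $O_{12}=s[1+\mathcal O(\varepsilon^2)]\,Y$, where $Y$ has the properties listed there and $s=|M_2^\perp O\psi_1|$.

Because $M_2^\perp\psi_1=0$, Eq. (11) gives

$$M_2^\perp O\psi_1=M_2\tilde O\psi_1-\frac{\psi_1^TM_2\tilde O\psi_1}{\psi_1^TM_2\psi_1}\,M_2\psi_1.\tag{18}$$

The last term has norm $\ell_2|\psi_1^TM_2\tilde O\psi_1|$. Our choice of $\theta$ makes $\operatorname{Tr}\Lambda_1M_2\tilde O=0$, so by Lemma 1 this norm is $\mathcal O(\varepsilon\sigma)$.

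For the first term, Lemmas 1 and 2 give

$$|M_2\tilde O\psi_1|^2=\sigma^2+\mathcal O(\sigma\|B\|),\qquad\langle|M_2\tilde O\psi_1|^2\rangle=\sigma^2[1+\mathcal O(\varepsilon)].$$

Hence $s=\sigma[1+\mathcal O(\varepsilon+\tau)]$ and $\langle s^2\rangle=\sigma^2[1+\mathcal O(\varepsilon)]$. Centred Gaussians of standard deviations $s$ and $\sigma$ are within $C|s/\sigma-1|$ in total variation. This proves Eq. (16).

*Diagonal elements.* Put $\lambda=(O_c,A_c)/(1-v)$ and $O'=O_c+\lambda A_c$. Then

$$(O',1)=0,\qquad(O',A_c)=\lambda,\qquad(O',O_c)=\sigma^2,\qquad\lambda^2+(O',O')\le C\sigma^2.$$

Apply Eq. (14) with $U=O'\psi$, and let $Y=\psi^TO\psi-\operatorname{Tr}\Lambda O=\mathcal O(\sigma)$. The first two terms of $\mathcal S$ add up to $Y+\lambda b$.

Since $(O',1)=0$, Lemma 1 gives $\chi=\mathcal O(\sigma)$. We also have $|\operatorname{Tr}\Lambda^3O'|\le C\sigma\Gamma^{-3}$. Moreover $\|\Lambda A_c\|\le C\varepsilon$, because $|\overline A-\zeta|^2\le1/T\le K\Gamma^2$. Lemma 1 therefore yields

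$$\psi^T\Lambda\nabla\chi=\frac{\psi^T(\Lambda^2O'+\Lambda O'\Lambda-2\chi\Lambda^2)\psi}{\psi^T\Lambda\psi}=\mathcal O(\varepsilon\sigma),$$

$$X^TA\psi=\psi^T(O'-\chi)\Lambda A_c\psi=\lambda+\mathcal O(\varepsilon\sigma).$$

The terms $\lambda b$ cancel, leaving $\mathcal S=Y+\mathcal O(\varepsilon\sigma)$. On the other side,

$$X\cdot\nabla Y=2\psi^TO'\Lambda O_c\psi+\mathcal O(\varepsilon^2\sigma^2)=2\sigma^2[1+\mathcal O(\tau+\varepsilon^2)],$$

and by Lemma 2 its mean is $2\sigma^2[1+\mathcal O(\varepsilon)]$. Taking $F=\phi(R)$ and $F=Y$ in Eq. (14) completes the proof. ∎

For diagonal elements, Eq. (15) agrees with the variance found at order-one coupling in Ref. [12]. Corrections to Eq. (2) also appear in the calculation of averages in Ref. [7]. What Theorem 2 adds is the distribution and the error bound, for both kinds of element and down to the weakest couplings with $\Gamma\gg\omega_0$.

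## VI. Comparison to the Equally Spaced Model

### A. Line shapes

Take $a_\alpha=\alpha\omega_0$ with $\omega_0=1/N$, and $t=g^2/N$. Assume that $N$ and $Ng^2$ are large. For $x\in[0,1]$ and $\gamma\ge1/N$, comparison with an integral gives

$$t\sum_\alpha|a_\alpha-x-i\gamma|^{-2}\asymp t\gamma^2\sum_\alpha|a_\alpha-x-i\gamma|^{-4}\asymp g^2\min(\gamma,1)/\gamma^2.$$

Hence $\operatorname{Tr}\Lambda=1$ is solved by $\Gamma\asymp\min(g^2,g)$, with $\kappa\asymp1$ and $\varepsilon^{-2}\asymp N\min(g^2,1)$. As $x$ runs over $[0,1]$, the energy $E=2x-\operatorname{Tr}\Lambda H_0$ covers $[0,1]$.

Every energy in $[0,1]$ is therefore regular, at every coupling $g\gg N^{-1/2}$. By Eq. (10), the separation condition holds when $|E_i-E_j|/\Gamma$ is at most a fixed power of $1/\varepsilon$. It holds for all pairs in $[0,1]$ if $Ng^2$ is at least a positive power of $N$.

Now let $g\to0$ and $Ng^2\to\infty$. Keep the energies away from $0$ and $1$, and let $\omega=E_1-E_2$ be of order $\Gamma$. Riemann sums give $\Gamma\simeq\pi g^2$, and $\overline A$ lies midway between $x_1$ and $x_2$ up to $o(\Gamma)$. For $O$ diagonal in the basis of $H_0$, Eq. (15) becomes

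$$\sigma^2\simeq\frac{2\Gamma\omega_0/\pi}{\omega^2+4\Gamma^2}\left[\operatorname{Var}(O)+\frac{\operatorname{Cov}(O,H_0)^2}{\Gamma^2+\omega^2/4}\right].\tag{19}$$

The variance and covariance are taken with weights $\Lambda_1(\alpha)\Lambda_2(\alpha)/T$.

The first term is the Lorentzian of Ref. [1]. That result is thus proved whenever the covariance is negligible, as it is for the alternating observables tested there. The second term matters when the local average of $O$ varies on the scale $\Gamma$. For $O=H_0$ it raises $\sigma^2$ from $t/2$ to $t$, in agreement with Eq. (3). For $O=\operatorname{sign}(H_0-x)$ at $\omega=0$, it multiplies the variance by $1+4/\pi^2$.

### B. Self-averaging

Theorem 1 with $k=4$ gives a statement about a single realization of $V$. It holds for general $H_0$.

**Corollary 1.** *Let $I$ be an interval on which $\kappa\ge1/K$. Let $\Gamma$ be the smallest width on $I$, assume $|I|\le K\Gamma$, and let $\varepsilon=\sqrt t/\Gamma$ be small enough. Suppose that $\|O\|\le1$ and that $\sigma\ge\varepsilon/K$ on $I\times I$. Let $n$ be the number of levels in $I$. For a Borel set $\mathcal B$ of standard Gaussian probability $p_{\mathcal B}$, let $n_{\mathcal B}$ count the ordered pairs $\mu\ne\nu$ of these levels with $R_{\mu\nu}\in\mathcal B$. Then*

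$$\big\langle[n_{\mathcal B}-n(n-1)p_{\mathcal B}]^2\big\rangle\le C\varepsilon\langle n^4\rangle+4\langle n^3\rangle.\tag{20}$$

Relative to $\langle n^4\rangle$, the mean-square error of the histogram is thus at most $C\varepsilon+4/\langle n\rangle$.

*Proof.* By Eq. (10), $\Omega\le C\Gamma$ throughout $I$. Any four energies in $I$ are therefore regular with a larger constant, and $|m|\ge c\varepsilon$.

Under $\tilde Q$, given $\psi_1$ and $\psi_2$, the pair $(\psi_3,\psi_4)$ follows the two-vector law for the compression $A_2$. Compression changes each $M_j$ by a matrix of rank at most two and norm at most $2\varepsilon$. It changes $\Lambda_j=\operatorname{Im}M_j/\Gamma_j$ by a matrix of rank at most four and norm at most $2\varepsilon^2$. The shift of $\zeta_j$ multiplies both by commuting factors $1+\mathcal O(\varepsilon^2)$.

It follows that $\theta=\mathcal O(1)$ changes by $\mathcal O(\varepsilon^2)$, and $\sigma^2=\operatorname{Tr}\Lambda_3\tilde O^*\Lambda_4\tilde O$ changes by $\mathcal O(\varepsilon^4)$. By the proof of Theorem 2, $R_{34}$ is conditionally within $C\varepsilon$ of a standard Gaussian. By Theorem 1, $(R_{12},R_{34})$ is then within $C\varepsilon$ of two independent standard Gaussians under $P$.

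Expand the square in Eq. (20). Terms with four distinct indices contribute at most $C\varepsilon\langle n^4\rangle$. There are at most $4n^3$ other terms, each bounded by one. ∎

## VII. Long Time Fluctuations

After a quench from the unperturbed state $\alpha$, the infinite-time fluctuations of $O$ are $\delta_O^2=\sum_{\mu\ne\nu}c_\mu(\alpha)^2c_\nu(\alpha)^2O_{\mu\nu}^2$. Ref. [1] evaluates this sum by averaging the three factors separately. We can justify that step at regular energies.

**Corollary 2.** *Under the hypotheses of Theorem 2,*

$$\langle c_1(\alpha)^2c_2(\alpha)^2O_{12}^2\rangle=\Lambda_1(\alpha)\Lambda_2(\alpha)\,\sigma^2[1+\mathcal O(\varepsilon+\tau)],\qquad\langle c_1(\alpha)^4\rangle=3\Lambda_1(\alpha)^2[1+\mathcal O(\varepsilon)].\tag{21}$$

*Proof.* As before, we may work under $\tilde Q$. The second formula is Lemma 2. For the first, condition on $\psi_1$ and polarize the fourth moment in Lemma 2:

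$$\langle c_2(\alpha)^2O_{12}^2\mid\psi_1\rangle=s^2|M_2^\perp e_\alpha|^2[1+\mathcal O(\varepsilon)]+2\big|(M_2^\perp e_\alpha)^\dagger M_2^\perp O\psi_1\big|^2.$$

By Eq. (11), $(a_\alpha-\zeta_2)M_2^\perp e_\alpha$ differs from the basis vector $e_\alpha$ by a vector of norm $|c_1(\alpha)|\ell_2=\mathcal O(\varepsilon)$. By Eqs. (17) and (18), the $\alpha$ component of $M_2^\perp O\psi_1$ is $\mathcal O(\sigma(\varepsilon+\tau))$. The conditional average is therefore $\Lambda_2(\alpha)\sigma^2[1+\mathcal O(\varepsilon+\tau)]$. Multiply by $c_1(\alpha)^2$ and apply Lemma 2. ∎

When the covariance in Eq. (19) is negligible, integrating Eq. (21) over the energies gives the relation $\delta_O^2\approx\frac16\operatorname{Var}(O)\sum_\mu c_\mu(\alpha)^4$ of Ref. [1]. We do not claim the unrestricted sum as a theorem, because it includes energies that are not regular.

## VIII. Discussion

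Equation (8) gives the joint law of $k$ bulk eigenstates of Deutsch's model with an error of order $\sqrt{\omega_0/\Gamma}$, uniformly in $N$ and in the coupling. It identifies what the ansatz of Ref. [1] omits: a factor that enhances the fluctuations of the matrix elements of $H_0$. The Gaussian form of the ETH, its variance for all real observables, and self-averaging follow from this one distribution.

The proof uses the Gaussian law of $V$, and it is restricted to regular energies and fixed $k$. In these respects Refs. [9,12,13] are complementary, since they allow non-Gaussian perturbations and Ref. [13] also covers the spectral edges. Our eigenstates are labelled by their energy, as in Ref. [14], and not by their position in the spectrum. The results concern the random matrix model and do not establish the ETH for a particular many-body Hamiltonian.

## Appendix A: Moments of a Single Wave-Function

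We use four facts about a standard Gaussian vector $\xi$, with constants independent of the dimension.

* **(G1)** For polynomials of bounded degree, all $L^p$ norms with $1\le p<\infty$ are equivalent [19].
* **(G2)** For a polynomial $F$ of degree $d$, $\operatorname{Prob}(|F|\le\delta\|F\|_2)\le C_d\,\delta^{1/d}$ [20].
* **(G3)** $\|F-\langle F\rangle\|_p\le C_p\|\nabla F\|_p$ [21].
* **(G4)** Suppose $W=w_0+\sum_\alpha w_\alpha\xi_\alpha^2$ has non-negative coefficients and mean one, and $w_\alpha\le1/(4p)$ for $\alpha\ge1$. Then $\|1/W\|_p\le C_p$. This follows by integrating $\langle e^{-sW}\rangle\le(1+s/2p)^{-2p}$ against $s^{p-1}ds$.

Take $A$ diagonal. For $\rho\ge1$, let $\mathcal R_\rho$ be the convex set of positive diagonal matrices $R$ with $\|R-1\|_F\le\rho$ and $\|R^{-1}\|\le\rho$. Write $F=\mathcal O_G(\delta)$ if, for every fixed $p$ and small enough $\varepsilon$,

$$\|F(\Lambda^{1/2}R\xi)\|_p\le C\rho^C\delta\qquad\text{for all }\rho\ge1,\ R\in\mathcal R_\rho.$$

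**Lemma 3.** *Let $F$ be smooth away from the origin. If $F$ and $|\Lambda^{1/2}\nabla F|$ are $\mathcal O_G(\delta)$, then $F=\mathcal O(\delta)$ under $Q_{A,E}$.*

*Proof.* As in Ref. [14], we linearize the quartic term. On the unit sphere,

$$q\propto\int dy\,\exp\big[-\tfrac12(y-E)^2-\tfrac12|(A-y)\psi|^2\big].$$

Define

$$\Phi(y)=\min_{\gamma\ge0}\big[\tfrac12\gamma^2-\log|\det(A-y-i\gamma)|\big]-\tfrac12(y-E)^2.$$

The bracket is strictly convex in $\gamma^2$, with derivative $(1-J)/2$. At the minimizer $w=y+i\gamma$ we therefore have $J\le1$, with equality unless $\gamma=0$. In particular $h(w)$ is real; this is Biane's curve [18]. Differentiating gives $\Phi'(y)=E-h(w)$.

Put $u=y-x$. Equation (10) gives $\operatorname{Re}\beta\ge\kappa/2$, $|\beta|\le2$ and $h(w)-E=u|\beta|^2/\operatorname{Re}\beta$. Therefore

$$|w-\zeta|\le4|u|/\kappa,\qquad-4u^2/\kappa\le\Phi(y)-\Phi(x)\le-\kappa u^2/4.\tag{A1}$$

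The matrix $R=|A-\zeta|\,|A-w|^{-1}$ satisfies $\|R-1\|_F\le|w-\zeta|$ and $\|R^{-1}\|\le1+|w-\zeta|/\Gamma$. It thus belongs to $\mathcal R_\rho$ with $\rho=1+4|u|/\kappa$.

On the sphere, the integrand representing $q$ equals a constant times $e^{\Phi(y)}$ times the Gaussian density of $\psi=\Lambda^{1/2}R\xi$. Put $l=\Gamma\Lambda R^2$ and $S=\xi^Tl\xi-\Gamma$. For any function $G$,

$$\langle G\rangle_{Q_{A,E}}=\frac{\int dy\,e^{\Phi(y)}\langle G\,\delta(S)\rangle_\xi}{\int dy\,e^{\Phi(y)}\langle\delta(S)\rangle_\xi}.\tag{A2}$$

*Denominator.* For $|u|\le1$ we have $\gamma>0$, so $S$ is centred. Also $\|l\|\le2\varepsilon$ and $\operatorname{Tr}l^2=\kappa[1+\mathcal O(\varepsilon)]$. The characteristic function of $S$ has modulus

$$\prod_\alpha(1+4s^2l_\alpha^2)^{-1/4}\le(1+s^2\operatorname{Tr}l^2)^{-1},$$

and it approaches $e^{-\kappa s^2}$ as $\varepsilon\to0$. Fourier inversion and dominated convergence give $\langle\delta(S)\rangle\ge c$. By Eq. (A1), the denominator is at least $c\,e^{\Phi(x)}$.

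*Numerator.* Put $\mathcal V=l\xi/(2|l\xi|^2)$, so that $\delta(S)=\mathcal V\cdot\nabla\mathbf 1_{S>0}$. Gaussian integration by parts gives

$$\langle G\,\delta(S)\rangle=\Big\langle\mathbf 1_{S>0}\Big[G\Big(\frac{\xi^Tl\xi-\operatorname{Tr}l}{2|l\xi|^2}+\frac{\xi^Tl^3\xi}{|l\xi|^4}\Big)-\mathcal V\cdot\nabla_\xi G\Big]\Big\rangle.$$

Here $\|l\|_F\le4\rho^2$ and $|l\xi|^2\ge\rho^{-4}\Gamma^2|\Lambda\xi|^2$. The form $\Gamma^2|\Lambda\xi|^2$ has mean $\kappa$ and coefficients at most $\varepsilon^2$, so (G4) bounds its negative moments. Hence

$$|\langle G\,\delta(S)\rangle|\le C\rho^C(\|G\|_2+\|\nabla_\xi G\|_2).$$

Take $G=|F|^p$ with $p$ even, and integrate over $y$ using Eq. (A1). ∎

*Proof of Lemma 1.* Put $B'=\Lambda^{1/2}B\Lambda^{1/2}$ and $F=\psi^TB\psi-\operatorname{Tr}\Lambda B$. In the Gaussian variables, $F=\xi^TRB'R\xi-\operatorname{Tr}B'$. Its mean is at most $\|R^2-1\|_F\|B'\|_F$ in modulus, and $\Lambda^{1/2}\nabla F=(B'+B'^T)R\xi$. By (G1), both $F$ and this gradient are $\mathcal O_G(\|B'\|_F)$.

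Next, $Z\ge\rho^{-2}\Gamma^2|\Lambda\xi|^2$, so $Z^{-1}=\mathcal O_G(1)$ by (G4). Also $|\Lambda^{1/2}\nabla Z|\le2\sqrt Z$. Lemma 3 now gives Eq. (13) and $Z^{-1}=\mathcal O(1)$.

These two estimates imply the bound on $\ell_j$, in the sense of $\mathcal O_G$ as well as $\mathcal O$. First, $|M_j\psi|^2=\mathcal O(T)$ and $\psi^TM_j\psi=m+\mathcal O(\varepsilon\sqrt T)$. By Eq. (12), $|\psi^TM_j\psi|\ge c\sqrt T$ except on an event whose probability is smaller than any fixed power of $\varepsilon$ (times $C\rho^C$ in the Gaussian case). On that event we use

$$\ell_j^{-2}\ge\Gamma_j^2\,\psi^T\Lambda_j\psi\ge\varepsilon^CZ.\tag{A3}$$

The first inequality follows from $\operatorname{Im}M_j=\Gamma_j\Lambda_j$, and the second from Eqs. (5) and (12). Hölder's inequality gives $\ell_j=\mathcal O(1)$. ∎

## Appendix B: The Determinant Factor

Call a smooth, orthogonally invariant function $f$ *tame on $\mathcal A_r$* if, at every point of $\mathcal A_r$ with eigenvalues $a'_\alpha$,

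$$\Big|\frac{\partial f}{\partial a'_\alpha}\Big|\le C\sum_{j=1}^k\frac1{|a'_\alpha-\zeta_j|}.\tag{B1}$$

By Section IV A, it makes no difference whether the $\zeta_j$ are those of $H_0$ or those of the matrix in question.

**Lemma 4.** *The function $\log D$ is tame on $\mathcal A_k$.*

*Proof.* The function $D$ is a Gaussian convolution, so it is smooth and positive. Take $A\in\mathcal A_k$ diagonal, call its eigenvalues $a_\alpha$, and put $H=A+V$.

Let $H^{(\alpha)}$ be the minor without row and column $\alpha$, and let $G(z)=(z-H)^{-1}$ and $G^{(\alpha)}(z)=(z-H^{(\alpha)})^{-1}$. Schur's formula reads

$$p_\alpha(z):=\frac1{G_{\alpha\alpha}(z)}=z-a_\alpha-V_{\alpha\alpha}-\xi^TG^{(\alpha)}(z)\xi,$$

where $\xi$ is the off-diagonal part of row $\alpha$. Set

$$W_j=|\det(E_j-H^{(\alpha)})|\prod_{i\ne j}|\det(E_i-H)|.$$

Then $|\partial D/\partial a_\alpha|\le\sum_j\langle W_j\rangle$, and $D=\langle W_j|p_\alpha(E_j)|\rangle$ for each $j$. Fix $j$ and drop this index. It suffices to show that

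$$\langle|p_\alpha(E)|\rangle_W\ge c\,|a_\alpha-\zeta|,\tag{B2}$$

where the subscript denotes the GOE reweighted by $W$.

The key observation is that $W$ is the modulus of a polynomial of degree at most $2k$ in the entries of *any* one row. Conditionally on any minor $H^{(\beta)}$, the reweighted law of row $\beta$ therefore has a density with respect to the Gaussian whose $L^2$ norm is at most $C$, by (G1). Conditional Gaussian moment bounds thus survive the reweighting. This lets us adapt the Schur-complement proof of the local law [22] to the reweighted ensemble.

*Step 1: the self-consistent equation.* For $z=E+i\eta$, put

$$w=z-\operatorname{Tr}G(z),\qquad w_\beta=z-\operatorname{Tr}G^{(\beta)}(z),\qquad n=\eta\operatorname{Im}w,\qquad n_\beta=\eta\operatorname{Im}w_\beta.$$

We have $|w-w_\beta|\le1/\eta$ and $n_\beta=\eta^2(1+\|G^{(\beta)}(z)\|_F^2)$.

Write $p_\beta(z)=w-a_\beta-Y_\beta$. Then $Y_\beta$ equals $w-w_\beta$ plus a polynomial in row $\beta$ with Gaussian mean zero and variance $2n_\beta/\eta^2$. Also, $\operatorname{Im}p_\beta$ is of the form in (G4), with Gaussian mean $n_\beta/\eta$ and coefficients at most $1/\eta$. Given the minor, and for $n_\beta$ above a large constant, we obtain

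$$Y_\beta=\mathcal O(\sqrt{n_\beta}/\eta),\qquad1/p_\beta=\mathcal O(\eta/n_\beta).\tag{B3}$$

Summing $1/p_\beta$ over $\beta$ gives the exact identity

$$\Delta:=h(w)-z=-\sum_\beta\frac{Y_\beta(1+Y_\beta/p_\beta)}{(w-a_\beta)^2}.$$

Let $J=\sum_\beta|w-a_\beta|^{-2}$ and $\pi_\beta(w)=|w-a_\beta|^{-2}/J$. If $n$ or $n_\beta$ is large, then $\pi_\beta(w)\asymp\pi_\beta(w_\beta)$ and $\operatorname{Im}w\asymp\operatorname{Im}w_\beta$. The quantities involving $w_\beta$ depend only on the minor.

We may thus replace $w$ by $w_\beta$ in the weights, apply Eq. (B3) conditionally, and change back. Since $\sum_\beta\pi_\beta(w)=1$, every large $n_*$ satisfies

$$\Big\langle\mathbf 1_{n\ge n_*}\frac{|\Delta|}{J\operatorname{Im}w}\Big\rangle_W\le\frac C{\sqrt{n_*}}.\tag{B4}$$

*Step 2: stability.* Suppose that $|\Delta|\le(\kappa/64)J\operatorname{Im}w$ and $\eta\le\kappa\Gamma/32$. From $(1-J)\operatorname{Im}w=\eta+\operatorname{Im}\Delta$ we get $J\le1+\kappa/32$. Equation (10) then gives $|w-\zeta|\le(\Gamma+\operatorname{Im}w)/8$, and hence $|w-\zeta|\le\Gamma/2$.

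*Step 3: descent to the level spacing.* Take $\eta_r=2^{-r}\kappa\Gamma/32$. At $r=0$ we have $n\ge\eta_0^2$. If $|w-\zeta|\le\Gamma/2$ at $\eta_{r-1}$, then $\operatorname{Im}w\ge\Gamma/4$ at $\eta_r$, because $\operatorname{Im}w/\eta$ decreases with $\eta$. In both cases $n\ge\kappa\eta_r\Gamma/32$.

By Eq. (B4) and Step 2, the bound $|w-\zeta|\le\Gamma/2$ first fails at stage $r$ with probability at most $C(\eta_r\Gamma)^{-1/2}$. These bounds form a geometric series. Stop when $C_0\le\eta\Gamma\le2C_0$, for a large constant $C_0$. Then, with probability at least $1/2$,

$$|w_\alpha-\zeta|\le3\Gamma/4.\tag{B5}$$

This event depends only on $H^{(\alpha)}$. On it, $n_\alpha\le4C_0$ and $|w_\alpha-a_\alpha|\ge|a_\alpha-\zeta|/4$.

*Step 4: the real axis.* Given the minor, the Gaussian second moment of $p_\alpha(E)$ is

$$s^2=\big(E-a_\alpha-\operatorname{Tr}G^{(\alpha)}(E)\big)^2+2\big(1+\|G^{(\alpha)}(E)\|_F^2\big).$$

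The resolvent identity gives

$$w_\alpha-a_\alpha=E-a_\alpha-\operatorname{Tr}G^{(\alpha)}(E)+i\eta\big[1+\operatorname{Tr}G^{(\alpha)}(E)G^{(\alpha)}(z)\big].$$

By the Cauchy–Schwarz inequality, $|w_\alpha-a_\alpha|\le(1+\sqrt{n_\alpha})\,s$. Thus $s\ge c|a_\alpha-\zeta|$ on the event (B5).

Finally, (G2) and the $L^2$ bound on the conditional density show that $|p_\alpha(E)|\le\delta s$ has conditional probability at most $C\delta^{1/4}$. The conditional mean of $|p_\alpha(E)|$ is therefore at least $cs$. This proves Eq. (B2). ∎

## Appendix C: Proof of Theorem 1

**Lemma 5.** *Let $f$ be tame on $\mathcal A_r$, and fix $i$.*

*(a) For each $A\in\mathcal A_{r-1}$ there is a constant $f_0$ such that $e^{\pm(f(A_\psi)-f_0)}=1+\mathcal O(\varepsilon)$ under $Q_{A,E_i}$.*

*(b) The function $f^-(A)=\log\int q(A,E_i;\psi)\,e^{f(A_\psi)}d\psi$ is tame on $\mathcal A_{r-1}$.*

*The constants may depend on the constant in Eq. (B1).*

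*Proof.* Put $F(\psi)=f(A_\psi)$, extended to all $\psi\ne0$ with homogeneity zero. Let $f'$ be the matrix gradient of $f$ at $A_\psi$, extended by zero on $\psi$. By invariance, $f'$ commutes with $A_\psi$. Equation (B1) therefore gives, for every vector $u$,

$$|f'u|\le C\sum_j|M_j^\perp u|.\tag{C1}$$

*Typical fluctuations.* Rotating a unit vector $\psi$ towards $e\perp\psi$ changes the compression at the rate $-(A\psi e^T+e\psi^TA)$, projected on $\psi^\perp$. Hence $\nabla F=-2f'A\psi$. By Eq. (11),

$$M_j^\perp A\psi=\psi-\frac{M_j\psi}{\psi^TM_j\psi}.$$

This is the projection on $\psi^\perp$ of a vector of norm $\ell_j$. Thus $|\nabla F|\le C\sum_j\ell_j$, and by homogeneity this holds for all $\psi\ne0$. Appendix A then gives $|\Lambda^{1/2}\nabla F|=\mathcal O_G(\varepsilon)$.

Let $f_0$ be the Gaussian mean of $F$ at $R=1$. Along the segment from $1$ to $R\in\mathcal R_\rho$, the mean has derivative $\langle\Lambda^{1/2}\nabla F\cdot(R-1)\xi\rangle$. This is at most $C\rho^C\varepsilon$ in modulus. With (G3) we obtain $F-f_0=\mathcal O_G(\varepsilon)$, and Lemma 3 gives

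$$F-f_0=\mathcal O(\varepsilon).\tag{C2}$$

*A global bound.* For ordered spectra $a',a''$ in $\mathcal A_r$, define the distances

$$d_j(a',a'')=\sum_\alpha\Big|\int_{a'_\alpha}^{a''_\alpha}\frac{da}{|a-\zeta_j|}\Big|.$$

These spectra form a convex set, so Eq. (B1) gives $|f(a')-f(a'')|\le C\sum_jd_j(a',a'')$.

Fix $j$, and let $a_\circ$ be the eigenvalue of $A$ nearest to $\zeta_j$. Since $\|\Lambda_j\|\ge\operatorname{Tr}\Lambda_j^2\ge c/\Gamma_j^2$, it lies within $C\Gamma_j$ of $\zeta_j$. With $\zeta_\circ=a_\circ+i\Gamma_j$, we therefore have $|a-\zeta_\circ|\asymp|a-\zeta_j|$ for real $a$.

Let $a'$ be the spectrum of $A_\psi$, and let $a''$ be that of $A$ with $a_\circ$ removed. By interlacing, each $a'_\alpha$ lies between $a_\circ$ and $a''_\alpha$, and the intervals of integration do not overlap. Using $|a-\zeta_\circ|\le|a-a_\circ|+\Gamma_j$, we find

$$c\,d_j(a',a'')\le\pi+\log\prod_\alpha\frac{|a''_\alpha-\zeta_\circ|}{|a'_\alpha-\zeta_\circ|}=\pi-\log\big(\Gamma_j|\psi^T(A-\zeta_\circ)^{-1}\psi|\big).$$

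The equality is Cramer's rule. Taking imaginary parts and using the second inequality of Eq. (A3), the argument of the last logarithm is at least $\varepsilon^CZ$.

By Eq. (C2) and Lemma 1, there is a unit vector with $|F-f_0|\le1$ and $Z\ge c$. Comparing $\psi$ with this vector through the triangle inequality for each $d_j$ gives

$$e^{|F-f_0|}\le\varepsilon^{-C}Z^{-C}.\tag{C3}$$

Where $|F-f_0|\le1$, statement (a) follows from Eq. (C2). The complementary event has probability smaller than any fixed power of $\varepsilon$, again by Eq. (C2). There we use Eq. (C3), the bound $Z^{-1}=\mathcal O(1)$ and Hölder's inequality. This proves (a).

*Proof of (b).* Take $A$ diagonal. Then $\partial f^-/\partial a_\alpha$ is the mean of $\partial_{a_\alpha}\log q+e_\alpha^Tf'e_\alpha$ under $Q_{A,E_i}$ reweighted by $e^F$. By (a), the normalized weight has bounded $L^2$ norm. Lemma 1 gives

$$\partial_{a_\alpha}\log q=-(a_\alpha-x_i-b/2)\,\psi_\alpha^2=\mathcal O(|a_\alpha-\zeta_i|^{-1}).$$

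Equations (C1) and (11) give

$$|e_\alpha^Tf'e_\alpha|\le C\sum_j\frac{1+\ell_j}{|a_\alpha-\zeta_j|}.$$

Since $\ell_j=\mathcal O(1)$, the Cauchy–Schwarz inequality proves (b). ∎

*Proof of Theorem 1.* Put $f_k=\log D$ and $f_{j-1}=f_j^-$, the integration being at energy $E_j$. By Lemmas 4 and 5(b), each $f_j$ is tame on $\mathcal A_j$.

By Eq. (7), the conditional law of $\psi_j$ under $P$, given its predecessors, has a density $r_j\propto e^{f_j(A_j)}$ with respect to $Q_{A_{j-1},E_j}$. Lemma 5(a) gives $r_j^{\pm1}=1+\mathcal O(\varepsilon)$, uniformly in the predecessors. Successive conditioning yields

$$(dP/d\tilde Q)^{\pm1}=\prod_jr_j^{\pm1}=1+\mathcal O(\varepsilon)\qquad\text{under }\tilde Q.$$

Starting instead from $f_k=0$ gives the same estimate for $(dQ/d\tilde Q)^{\pm1}$. Hölder's inequality now gives Eq. (9). ∎
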